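\documentclass[reqno]{amsproc}
\usepackage{amssymb}
\usepackage{euscript}
\usepackage{mathrsfs}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand*{\D}{\,\mathrm{d}}
\newcommand*{\cbb}{\mathbb C}
\newcommand*{\rbb}{\mathbb R}
\newcommand*{\zbb}{\mathbb Z}
\newcommand*{\nbb}{\mathbb N}
\newcommand*{\hh}{\mathcal H}
\newcommand*{\kk}{\mathcal K}
\newcommand*{\qq}{\mathscr Q}
\newcommand*{\cls}{\mathscr C(\omega)}
\newcommand*{\gcal}{\mathscr G}
\newcommand*{\dz}[1]{{\EuScript D}(#1)}
\newcommand*{\dzn}[1]{{\EuScript D}^\infty(#1)}
\newcommand*{\is}[2]{\langle#1,#2\rangle}
\newcommand*{\Ge}{\geqslant}
\newcommand*{\Le}{\leqslant}

\begin{document}
\title[Subnormality via self-commutators]
{Subnormality of unbounded operators via self-commutators: the exact threshold}
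\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorems of Lambert and of Halmos and Bram, and the uniqueness of minimal normal extensions, all fail for unbounded operators. We determine exactly how much growth of the self-commutator they tolerate. Given a positive concave function $\omega$ on $[0,\infty)$, consider the closed operators $S$ for which $\|Sh\|^2-\|S^*h\|^2$ is at most a multiple of $\omega(\|S^*h\|^2)$ on unit vectors in the domain of $S^*$. Each of the three theorems holds throughout this class if and only if $\int_1^\infty \mathrm{d}t/\omega(t^2)=\infty$. Nothing is assumed about the powers of $S$. The main tool is a nonsymmetric analytic vector theorem: this one inequality produces a core of $C^\infty$-vectors with optimal growth. In particular, every bounded perturbation of a normal operator has a core of analytic vectors, and the $C^\infty$-vectors of a closed operator having the same domain as its adjoint form a core of each of its powers. When the integral converges, counterexamples are found among finite rank perturbations of subnormal operators.
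\end{abstract}
\maketitle
\setcounter{tocdepth}{2}\tableofcontents

\section{{\bf Preliminaries}}
\subsection{Introduction}
Subnormal operators go back to Halmos (cf.\ \cite{hal}). In the bounded case there are two classical ways of recognizing them without leaving the underlying Hilbert space. The Halmos--Bram theorem does it by a positive definiteness condition (cf.\ \cite{hal,bra}). Lambert's theorem, which builds on the work of Embry, requires only that $\{\|S^nf\|^2\}_{n=0}^\infty$ be a Stieltjes moment sequence for every $f$ (cf.\ \cite{emb,lam}). In addition, the minimal normal extension of a bounded subnormal operator is unique.

None of these three facts survives the passage to unbounded operators (see \cite{cod,StSz3} and the survey \cite{sza}). Lambert's condition does not even imply hyponormality. Jab{\l}o\'nski, Jung and Stochel showed this by means of a weighted shift on a directed tree (cf.\ \cite{jjs}). Together with Budzy\'nski they then found a composition operator with the same behaviour over the locally finite graph $\gcal_{2,0}$, which has one loop and two branches (cf.\ \cite[Theorem 5.5.2]{exo}). The problems about graphs with one branch and about injectivity left open in \cite{exo} were settled recently in \cite{sol}.

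The principal positive results are due to Stochel and Szafraniec. For operators with invariant domain, the Halmos--Bram theorem holds in the presence of enough quasi-analytic vectors (cf.\ \cite{StSz1}), and Lambert's theorem holds in the presence of enough analytic vectors (cf.\ \cite[Theorem 7]{StSz2}). For weighted shifts on directed trees, quasi-analytic vectors suffice in the latter theorem as well (cf.\ \cite[Theorem 5.3.1]{tree}). These hypotheses concern all powers of $S$ at once. An unbounded operator, however, usually comes with information about $S$ and $S^*$ only, and the square of a closed subnormal operator may have trivial domain (cf.\ \cite{triv}). One would like to know which information about $S$ and $S^*$ alone restores the bounded theory. The closest earlier results of this kind known to us rely on exact commutation relations. They are Tillmann's theorem on $S^*S-SS^*=I$ (cf.\ \cite{til}) and the work of J.~B.~Stochel on operators commuting with their self-commutator (cf.\ \cite{jbs1,jbs2}).

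In this paper the relation is replaced by a one-sided inequality, and for such inequalities the question is answered completely. Let $\omega\colon[0,\infty)\to(0,\infty)$ be continuous, nondecreasing and concave. (Concavity costs nothing, see Proposition \ref{basic}(iii).) Denote by $\cls$ the class of closed densely defined operators $S$ such that $\dz{S^*}\subseteq\dz S$ and, for some $c>0$,
\begin{align*}
\|Sh\|^2-\|S^*h\|^2\Le c\,\omega(\|S^*h\|^2),\quad h\in\dz{S^*},\ \|h\|=1.
\end{align*}
It is enough to check this inequality on a core of $S^*$; the inclusion of domains then follows. Our main result, Theorem \ref{main}, states that Lambert's theorem, the Halmos--Bram theorem and the uniqueness theorem each hold in $\cls$ if and only if $\omega$ satisfies the Osgood type condition
\begin{align}\label{osg}\tag{O}
\int_1^\infty\frac{\mathrm{d}t}{\omega(t^2)}=\infty.
\end{align}
Thus all three are true when $S^*S-SS^*$ is at most of the order of $|S^*|\log|S^*|$, and all three break down at the order $|S^*|(\log|S^*|)^{1+\varepsilon}$. The exotic composition operators over $\gcal_{2,0}$ appear at exactly the same threshold.

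The positive part rests on Theorem \ref{reg}, which assumes no positivity or symmetry. It shows that the above inequality alone produces a core of $C^\infty$-vectors, and it gives their optimal rate of growth. It may be viewed as a nonsymmetric counterpart of the density of analytic vectors of a selfadjoint operator (cf.\ \cite{nel}). Several of its special cases seem to be new (cf.\ Corollary \ref{cases}). Every bounded perturbation of a normal operator has a core of analytic vectors. The adjoint of any closed hyponormal operator has a core of bounded vectors. If $S$ is {\em balanced} in the sense of \cite{bal}, that is, if $S$ is closed and $\dz S=\dz{S^*}$, then its $C^\infty$-vectors form a core of every power of $S$.

Theorem \ref{reg} is proved by duality. A vector orthogonal to all slowly growing $C^\infty$-vectors of $S$ yields approximate backward orbits of $S^*$ which terminate. On the other hand, the inequality makes the norms along such an orbit almost logarithmically convex, and this prevents termination. The argument is close in spirit to the logarithmic convexity method of Agmon and Nirenberg (cf.\ \cite{a-n}) and to H\"ormander's way of deriving existence from a weighted estimate for the adjoint (cf.\ \cite{hor}), though no result of those papers is used.

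Section \ref{S2} contains this regularity theory. In Section \ref{S3} it is combined with the known construction of normal extensions from determinate moment sequences. Section \ref{S4} treats the case in which \eqref{osg} fails. All our counterexamples come from a single indeterminate measure adapted to $\omega$.

\subsection{Notation and terminology}
We write $\nbb$, $\zbb_+$ and $\rbb_+$ for the positive integers, the nonnegative integers and the nonnegative reals, and we put $1/0=\infty$ and $0^0=1$. Hilbert spaces are complex and nonzero, and inner products are linear in the first variable.

Let $S$ be a densely defined operator in $\hh$ with domain $\dz S$. Members of $\dzn S=\bigcap_n\dz{S^n}$ are the {\em $C^\infty$-vectors} of $S$. Such a vector $f$ is {\em bounded} if $\|S^nf\|\Le c^{n+1}$ for some $c$ and all $n$, {\em analytic} if $\|S^nf\|\Le c^{n+1}n!$ for some $c$ and all $n$, and {\em quasi-analytic} if $\sum_{n\Ge1}\|S^nf\|^{-1/n}=\infty$. A {\em core} of $S$ is a linear subspace of $\dz S$ that is dense in the graph norm. We call $S$ {\em hyponormal} if $\dz S\subseteq\dz{S^*}$ and $\|S^*f\|\Le\|Sf\|$ on $\dz S$, and {\em subnormal} if it has a normal extension $N$ in a Hilbert space containing $\hh$. Subnormal operators are hyponormal. The compression to $\hh$ of the spectral measure of such an $N$ is a {\em semispectral measure} of $S$. Uniqueness of the semispectral measure is the same as uniqueness of the minimal normal extension of spectral type, up to a unitary equivalence fixing $\hh$ (cf.\ \cite{StSz3,sza}).

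We say that $S$ {\em generates Stieltjes moment sequences} if $\dzn S$ is dense and $\{\|S^nf\|^2\}_{n=0}^\infty$ is the moment sequence of a positive measure on $\rbb_+$ for each $f\in\dzn S$. The {\em Halmos--Bram condition} reads
\begin{align}\label{hb}\tag{HB}
\sum_{i,j=0}^n\is{S^if_j}{S^jf_i}\Ge0,\quad n\in\zbb_+,\ f_0,\dots,f_n\in\dzn S.
\end{align}

We use three classical facts, all of which can be found in \cite{book}.
\begin{enumerate}
\item[(M1)] (Stieltjes) A real sequence $\{\gamma_n\}_{n=0}^\infty$ is a Stieltjes moment sequence if and only if the linear functional $\varLambda\colon t^n\mapsto\gamma_n$ satisfies $\varLambda(|p|^2)\Ge0$ and $\varLambda(t|p|^2)\Ge0$ for all $p\in\cbb[t]$.
\item[(M2)] (Carleman, Nussbaum) A positive measure on $\rbb_+$ with finite moments $\gamma_n$ such that $\sum_{n\Ge1}\gamma_n^{-1/2n}=\infty$ is the only positive measure on $\rbb_+$ with these moments. A positive measure $\nu$ on $\cbb$ for which the numbers $\gamma_n=\int|z|^{2n}\D\nu$ satisfy the same condition is determined by the moments $\int z^j\bar z^k\D\nu$.
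\item[(M3)] (Motzkin) There is a real polynomial of degree $6$ that is nonnegative on $\rbb^2$ and is not a sum of squares of real polynomials. The cone of sums of squares of real polynomials of degree at most $3$ is closed.
\end{enumerate}

\section{{\bf Self-commutators and $C^\infty$-vectors}}\label{S2}
\subsection{Gauges}
A {\em gauge} is a continuous nondecreasing concave function $\omega\colon\rbb_+\to\rbb_+$. It is {\em positive} if $\omega(0)>0$. With a gauge we associate
\begin{align*}
\psi(t)=\sqrt{t^2+\omega(t^2)},\qquad \rho_0=1,\quad\rho_{n+1}=\psi(\rho_n),\qquad m_n=\rho_0\rho_1\cdots\rho_n,
\end{align*}
and $K=\psi(1)\Ge1$. By concavity,
\begin{align}\label{hom}
\omega(\lambda t)\Le\lambda\omega(t)\quad\text{and}\quad\psi(\lambda t)\Le\lambda\psi(t),\qquad\lambda\Ge1,\ t\in\rbb_+.
\end{align}
Consequently,
\begin{align}\label{shift}
1\Le\rho_n\Le\rho_{n+1}\Le K\rho_n\quad\text{and}\quad m_n\Le m_{n+1}\Le K^{n+1}m_n,\qquad n\in\zbb_+.
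\end{align}

We say that $S$ {\em has gauge $\omega$} if $S$ is closed and densely defined, $\dz{S^*}\subseteq\dz S$ and
\begin{align}\label{gau}
\|Sh\|^2-\|S^*h\|^2\Le\omega(\|S^*h\|^2),\quad h\in\dz{S^*},\ \|h\|=1.
\end{align}
Thus $\cls$ consists of the operators having gauge $c\omega$ for some $c>0$. By Jensen's inequality, \eqref{gau} follows from the form inequality $S^*S\Le SS^*+\omega(SS^*)$. An equivalent version of \eqref{gau} is
\begin{align}\label{gau2}
\|S^*h\|\Le r\|h\|\ \Longrightarrow\ \|Sh\|\Le\psi(r)\|h\|,\qquad h\in\dz{S^*},\ r\in\rbb_+.
\end{align}
Since $\psi(r)\Le K(1+r)$, it implies that
\begin{align}\label{gau3}
\|Sh\|\Le K(\|h\|+\|S^*h\|),\quad h\in\dz{S^*}.
\end{align}

\begin{pro}\label{basic}
Let $S$ be a closed densely defined operator in $\hh$.
\begin{enumerate}
\item[(i)] If $\omega$ is a gauge, $\mathcal E\subseteq\dz S$ is a core of $S^*$ and the inequality in \eqref{gau} holds for unit vectors of $\mathcal E$, then $S$ has gauge $\omega$.
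\item[(ii)] If $\dz{S^*}\subseteq\dz S$, then $S$ has gauge $c(1+x)$ for some $c>0$.
\item[(iii)] If $\dz{S^*}\subseteq\dz S$ and \eqref{gau} holds with a nondecreasing function $\omega_0\colon\rbb_+\to(0,\infty)$ in place of $\omega$, then $S$ has a positive gauge bounded by a multiple of $\omega_0$.
\item[(iv)] Let $\omega$ be a gauge with $\inf_{t\Ge0}\omega(t^2)/(1+t)>0$. If $S\in\cls$, then $\cls$ contains $S\oplus0$ and all bounded perturbations of $S$.
\end{enumerate}
\end{pro}
\begin{proof}
(i) The inequality \eqref{gau3} holds on $\mathcal E$. Hence a sequence in $\mathcal E$ converging in the graph norm of $S^*$ also converges in the graph norm of $S$, and we may pass to the limit in \eqref{gau}.

(ii) Apply the closed graph theorem to $S$ acting on $\dz{S^*}$ equipped with the graph norm of $S^*$.

(iii) The set $\varOmega$ of all pairs $(\|S^*h\|^2,\|Sh\|^2-\|S^*h\|^2)$, where $h$ is a unit vector of $\dz{S^*}$, is convex by the Toeplitz--Hausdorff theorem applied in two-dimensional subspaces. Let $a_0$ be the infimum of its first coordinate and fix $a>a_0$. The function $u(x)=\sup\{y\colon(x',y)\in\varOmega,\ x'\Le x\}$ is concave and nondecreasing on $(a_0,\infty)$, and $u\Le\omega_0$ there. Therefore $S$ has the positive gauge $\omega(x)=u(x+a)+|u(a)|+1$. As $u(x+a)-u(x)\Le u(2a)-u(a)$ for $x\Ge a$, the function $\omega-\omega_0$ is bounded above. This suffices because $\omega_0\Ge\omega_0(0)>0$.

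(iv) We may assume that $S$ has gauge $\omega$. For $h\in\dz{S^*}$ with $0<\|h\|\Le1$, \eqref{gau} and \eqref{hom} give
\begin{align*}
\|Sh\|^2-\|S^*h\|^2\Le\|h\|^2\omega\big(\|S^*h\|^2/\|h\|^2\big)\Le\omega(\|S^*h\|^2).
\end{align*}
So $S\oplus0$ has gauge $\omega$. Now let $B$ be bounded with norm $b$, let $h\in\dz{S^*}$ be a unit vector and set $t=\|(S+B)^*h\|$. Then $\|(S+B)h\|\Le\psi(t+b)+b$, whence
\begin{align*}
\|(S+B)h\|^2-t^2\Le2bt+2b^2+2b\psi(t+b)+\omega((t+b)^2).
\end{align*}
By \eqref{hom}, the right-hand side is at most a multiple of $1+t+\omega(t^2)$, and thus of $\omega(t^2)$.
\end{proof}

\subsection{Two key lemmata}
The first lemma says that an approximate backward orbit of $S^*$ cannot decay quickly. In particular, it cannot terminate.

\begin{lem}\label{long}
Suppose that $S$ has gauge $\omega$. Let $\lambda\Ge1$ and let $\{h_k\}_{k=0}^\infty\subseteq\dz{S^*}$ satisfy $h_0\neq0$, $\|S^*h_0\|\Le\lambda\|h_0\|$ and
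\begin{align}\label{err}
\|S^*h_{k+1}-h_k\|\Le\frac{\|h_0\|}{8\,(8\lambda)^km_k},\quad k\in\zbb_+.
\end{align}
Then $\|h_k\|\Ge\|h_0\|/((4\lambda)^km_k)$ for every $k\in\zbb_+$.
\end{lem}
\begin{proof}
Set $a_k=\|h_k\|$, $\theta_k=2^{-k-3}$ and $\lambda_k=\lambda\prod_{j<k}\frac{1+\theta_j}{1-\theta_j}$. Since $\frac{1+\theta_j}{1-\theta_j}\Le e^{3\theta_j}$ and $\sum_j\theta_j=\frac14$, we have $1\Le\lambda_k\Le3\lambda$. We show by induction that
\begin{align}\label{ind}
a_k\Ge\frac{a_0}{(4\lambda)^km_k}\quad\text{and}\quad\|S^*h_k\|\Le\lambda_k\rho_ka_k.
\end{align}
This is true for $k=0$. Assume it for some $k$. The first inequality and \eqref{err} give $\|S^*h_{k+1}-h_k\|\Le\theta_ka_k$. The second, together with \eqref{gau2} and \eqref{hom}, gives $\|Sh_k\|\Le\lambda_k\rho_{k+1}a_k$. Hence
\begin{align*}
(1-\theta_k)a_k^2\Le|\is{S^*h_{k+1}}{h_k}|=|\is{h_{k+1}}{Sh_k}|\Le\lambda_k\rho_{k+1}a_ka_{k+1}.
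\end{align*}
Dividing by $(1-\theta_k)a_k>0$, we obtain
\begin{align*}
a_k\Le\frac{\lambda_k\rho_{k+1}}{1-\theta_k}\,a_{k+1}\Le4\lambda\rho_{k+1}a_{k+1},
\end{align*}
and therefore also $\|S^*h_{k+1}\|\Le(1+\theta_k)a_k\Le\lambda_{k+1}\rho_{k+1}a_{k+1}$. This proves \eqref{ind} for $k+1$.
\end{proof}

The second lemma controls an initial segment of an orbit, along which the errors need not be small.

\begin{lem}\label{short}
Suppose that $S$ has gauge $\omega$. For every $p\in\zbb_+$ there is $C_p\Ge1$ with the following property. If $G>0$, $h_{-1}=0$, $h_0,\dots,h_p\in\dz{S^*}$ and $\|S^*h_k-h_{k-1}\|\Le G$ for $k=0,\dots,p$, then
\begin{align*}
\|S^*h_p\|\Le C_p(\|h_p\|+G).
\end{align*}
\end{lem}
\begin{proof}
Take $C_0=1$. Suppose that $C_p$ has been found, and let $h_0,\dots,h_{p+1}$ satisfy the hypothesis. By \eqref{gau3}, $\|Sh_p\|\Le K(1+C_p)(\|h_p\|+G)$. Thus
\begin{align*}
\|h_p\|^2&\Le|\is{S^*h_{p+1}}{h_p}|+G\|h_p\|\\
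&\Le K(1+C_p)\|h_{p+1}\|(\|h_p\|+G)+G\|h_p\|.
\end{align*}
If $\|h_p\|\Ge G$, this yields $\|h_p\|\Le2K(1+C_p)\|h_{p+1}\|+G$. The same bound is trivial if $\|h_p\|<G$. Since $\|S^*h_{p+1}\|\Le\|h_p\|+G$, we may take $C_{p+1}=2K(1+C_p)$.
\end{proof}

\subsection{The regularity theorem}
For a gauge $\omega$ and an operator $S$, put
\begin{align*}
\qq_\omega(S)=\big\{f\in\dzn S\colon\|S^nf\|\Le c^{n+1}m_n\text{ for some $c>0$ and all $n\in\zbb_+$}\big\}.
\end{align*}
This is a linear space, and by \eqref{shift} it is invariant for $S$.

\begin{thm}\label{reg}
Suppose that $S$ has gauge $\omega$. Then for every $p\in\zbb_+$, the space $\qq_\omega(S)$ is dense in $\dz{S^p}$ with respect to the norm $(\sum_{k=0}^p\|S^kf\|^2)^{1/2}$. In particular, it is dense in $\hh$ and is a core of every power of $S$.
\end{thm}
\begin{proof}
Let $g_0,\dots,g_p\in\hh$ be such that
\begin{align}\label{ann}
\sum_{k=0}^p\is{S^kf}{g_k}=0
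\end{align}
for all $f\in\qq_\omega(S)$. Taking orthogonal complements in $\hh^{p+1}$, we see that it suffices to prove \eqref{ann} for all $f\in\dz{S^p}$. Set $g_n=0$ for $n>p$ and $G=1+\max_n\|g_n\|$. Fix $\eta\in(0,1)$ and put
\begin{align*}
\lambda=C_p(1+G/\eta),\qquad M_n=(8\lambda)^nm_n,\quad n\in\zbb_+.
\end{align*}
The sequence $\{M_n\}$ is increasing and $M_0=1$. The rest of the proof has three steps.

{\sc Step 1.} There is a finitely supported sequence $\{h_n\}_{n=0}^\infty\subseteq\dz{S^*}$ such that, with $h_{-1}=0$ and $d_n=S^*h_n-h_{n-1}$,
\begin{align}\label{app}
\|d_n-g_n\|\Le\frac{\eta}{8M_n},\quad n\in\zbb_+.
\end{align}

Let $\mathcal Y$ be the Hilbert space of sequences $y=\{y_n\}_{n=0}^\infty\subseteq\hh$ with $\|y\|^2=\sum_nM_n^2\|y_n\|^2<\infty$. Let $\mathcal N\subseteq\mathcal Y$ be the linear space of all sequences $\{d_n\}$ that arise as above from finitely supported sequences in $\dz{S^*}$. Take $y\perp\mathcal N$ and set $f_n=M_n^2y_n$. Using sequences $\{h_n\}$ with a single nonzero term, we get
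\begin{align*}
\is{S^*h}{f_n}=\is{h}{f_{n+1}},\quad h\in\dz{S^*},\ n\in\zbb_+.
\end{align*}
As $S$ is closed, this means that $f_n\in\dz S$ and $Sf_n=f_{n+1}$. Moreover, $\|f_n\|\Le M_n\|y\|$, so $f_0\in\qq_\omega(S)$. By \eqref{ann}, $y$ is orthogonal to $\{g_n\}$ in $\mathcal Y$. Hence $\{g_n\}$ lies in the closure of $\mathcal N$, which gives \eqref{app}.

{\sc Step 2.} $\|h_p\|<\eta$ and $\|S^*h_p\|\Le C_p(1+G)$.

By \eqref{app}, $\|d_n\|\Le G$ for all $n$. Lemma \ref{short} gives $\|S^*h_p\|\Le C_p(\|h_p\|+G)$, so only the first inequality needs proof. Suppose that $\|h_p\|\Ge\eta$. Then $\|S^*h_p\|\Le\lambda\|h_p\|$. Since $g_{p+k+1}=0$, we also have
\begin{align*}
\|S^*h_{p+k+1}-h_{p+k}\|\Le\frac{\eta}{8M_{p+k+1}}\Le\frac{\|h_p\|}{8M_k},\quad k\in\zbb_+.
\end{align*}
Lemma \ref{long}, applied to $\{h_{p+k}\}_{k=0}^\infty$, shows that none of these vectors is zero. This is impossible for a finitely supported sequence.

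{\sc Step 3.} The equality \eqref{ann} holds for every $f\in\dz{S^p}$.

We now let $\eta\to0$; the vectors $h_n$ and $d_n$ depend on $\eta$. By Step 2, the vectors $S^*h_p$ remain bounded, and $\is{u}{S^*h_p}=\is{Su}{h_p}\to0$ for every $u\in\dz S$. Thus $S^*h_p\to0$ weakly. For $f\in\dz{S^p}$,
\begin{align*}
\sum_{k=0}^p\is{S^kf}{d_k}=\sum_{k=0}^p\is{S^kf}{S^*h_k}-\sum_{k=0}^{p-1}\is{S^{k+1}f}{h_k}=\is{S^pf}{S^*h_p}.
\end{align*}
The right-hand side tends to $0$. By \eqref{app}, the left-hand side tends to the sum in \eqref{ann}.
\end{proof}

\begin{cor}\label{cases}
Let $S$ be closed and densely defined, with $\dz{S^*}\subseteq\dz S$. Then $\dzn S$ is dense and is a core of every power of $S$. The same is true of
\begin{enumerate}
\item[(i)] the analytic vectors, if $\|Sh\|\Le\|S^*h\|+b\|h\|$ on $\dz{S^*}$ for some $b\Ge0$,
\item[(ii)] the vectors $f$ with $\|S^nf\|\Le c^{n+1}\sqrt{n!}$ for some $c$ and all $n$, if $\|Sh\|^2\Le\|S^*h\|^2+b\|h\|^2$ on $\dz{S^*}$ for some $b\Ge0$,
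\item[(iii)] the bounded vectors, if $S^*$ is hyponormal.
\end{enumerate}
Assertion {\em (i)} applies to $S=N+B$ whenever $N$ is normal and $B$ is bounded.
\end{cor}
\begin{proof}
The first claim follows from Proposition \ref{basic}(ii) and Theorem \ref{reg}. In (i), (ii) and (iii) use the gauges $2b\sqrt x+b^2$, $b$ and $0$. For these, $\rho_n$ equals $1+nb$, $\sqrt{1+nb}$ and $1$, respectively. For $N+B$ take $b=2\|B\|$.
\end{proof}

\begin{rem}
The growth rate in Theorem \ref{reg} is optimal for every gauge. Put $\rho_j=1$ for $j<0$ and consider the bilateral weighted shift $Se_j=\rho_je_{j+1}$ on its maximal domain. It has gauge $\omega$ by Jensen's inequality. If $\is f{e_j}\neq0$, then \eqref{shift} gives $\|S^nf\|\Ge|\is f{e_j}|K^{-(|j|+1)n}m_n$.
\end{rem}

\section{{\bf Subnormality via the condition \eqref{osg}}}\label{S3}
\subsection{From moments to normal extensions}
We first relate \eqref{osg} to the Carleman condition.

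\begin{lem}\label{car}
If a gauge $\omega$ satisfies \eqref{osg}, then $\sum_{n\Ge1}m_n^{-1/n}=\infty$. In particular, all members of $\qq_\omega(S)$ are quasi-analytic.
\end{lem}
\begin{proof}
Since $m_n^{1/n}\Le\rho_n$, it is enough to show that $\sum_n1/\rho_n=\infty$. If $\omega(1)=0$, then $\rho_n=1$ for all $n$. Otherwise $\rho_n\to\infty$, and the identity $\rho_{n+1}^2-\rho_n^2=\omega(\rho_n^2)$ yields
\begin{align*}
\int_{\rho_n}^{\rho_{n+1}}\frac{\mathrm{d}t}{\omega(t^2)}\Le\frac{\rho_{n+1}-\rho_n}{\omega(\rho_n^2)}=\frac1{\rho_{n+1}+\rho_n}\Le\frac1{\rho_n}.
\end{align*}
It remains to sum over $n$.
\end{proof}

The argument in the next lemma comes from \cite{emb,lam,StSz2}. We include it because the formulation in \cite[Theorem 7]{StSz2} concerns analytic vectors.

\begin{lem}\label{ext}
Suppose that $S$ has a gauge $\omega$ satisfying \eqref{osg}, and that $\{\|S^nf\|^2\}_{n=0}^\infty$ is a Stieltjes moment sequence for every $f\in\qq_\omega(S)$. Then $S$ is subnormal.
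\end{lem}
\begin{proof}
Write $\qq=\qq_\omega(S)$. Let $\mathfrak M$ be the linear space of complex Borel measures $\nu$ on $\rbb_+$ such that $\int t^n\D|\nu|\Le c^{n+1}m_n^2$ for some $c$ and all $n$. A member $\nu$ of $\mathfrak M$ with vanishing moments is zero. Indeed, the positive and negative parts of $\operatorname{Re}\nu$ have the same moments, so they coincide by Lemma \ref{car} and (M2). The same applies to $\operatorname{Im}\nu$. By \eqref{shift}, $\mathfrak M$ is closed under multiplication by $t$.

By polarization, for $f,g\in\qq$ there is $\nu_{f,g}\in\mathfrak M$ with moments $\is{S^nf}{S^ng}$. Its uniqueness implies that $\nu_{f,g}$ is sesquilinear in $(f,g)$, that $\nu_{f,f}\Ge0$, and that
\begin{align}\label{int}
\nu_{Sf,Sg}(\varDelta)=\int_\varDelta t\D\nu_{f,g}(t)
\end{align}
for every Borel set $\varDelta\subseteq\rbb_+$.

On the space of Borel step functions from $\rbb_+$ to $\qq$, define a positive semidefinite form by
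\begin{align*}
\Big\langle\sum_j\chi_{\varDelta_j}f_j,\sum_j\chi_{\varDelta_j}g_j\Big\rangle=\sum_j\nu_{f_j,g_j}(\varDelta_j),
\end{align*}
where $\{\varDelta_j\}$ is a finite Borel partition of $\rbb_+$. Let $\kk$ be the associated Hilbert space. Since $\qq$ is dense by Theorem \ref{reg}, the constant functions give an isometric embedding $\hh\subseteq\kk$. Multiplication by $\chi_\varDelta$ defines a spectral measure $E$ in $\kk$. The vectors $E(\varDelta)f$ with $f\in\qq$ are total in $\kk$, and $\is{E(\cdot)f}g=\nu_{f,g}$.

Set $R=\int\sqrt t\,E(\mathrm{d}t)$. Then $\qq\subseteq\dz R$, and \eqref{int} says that
\begin{align*}
\is{E(\varDelta)Rf}{Rg}=\is{E(\varDelta)Sf}{Sg},\quad f,g\in\qq.
\end{align*}
The vectors $E(\varDelta)Rf$ with $f\in\qq$ are total in $\kk_1=E((0,\infty))\kk$. By \eqref{int}, $Sf\in\kk_1$ for $f\in\qq$. Therefore $E(\varDelta)Rf\mapsto E(\varDelta)Sf$ extends to an isometry $U$ of $\kk_1$ into itself. Extend $U$ by the identity on $\kk\ominus\kk_1$. Then $U$ is an isometry commuting with $E$, and $URf=Sf$ for $f\in\qq$. The operator
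\begin{align*}
\widehat U=\begin{pmatrix}U&I-UU^*\\0&U^*\end{pmatrix}
\end{align*}
is unitary and commutes with $E\oplus E$. Hence $\widehat U(R\oplus R)$ is a normal extension of $S|_\qq$. It extends $S$ because $\qq$ is a core of $S$, again by Theorem \ref{reg}.
\end{proof}

\subsection{Criteria for subnormality}
We can now carry the three classical theorems over to the class $\cls$.

\begin{thm}\label{pos}
Let $\omega$ be a gauge satisfying \eqref{osg} and let $S\in\cls$. Then the following conditions are equivalent{\em :}
\begin{enumerate}
\item[(i)] $S$ is subnormal,
\item[(ii)] $S$ satisfies \eqref{hb},
\item[(iii)] $S$ generates Stieltjes moment sequences.
\end{enumerate}
If they hold, then $S$ has exactly one semispectral measure.
\end{thm}
\begin{proof}
Multiplying $\omega$ by a positive constant does not affect \eqref{osg}, so we may assume that $S$ has gauge $\omega$.

(i)$\Rightarrow$(ii) If $N$ is a normal extension of $S$, the sum in \eqref{hb} equals $\|\sum_jN^{*j}f_j\|^2$.

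(ii)$\Rightarrow$(iii) By Theorem \ref{reg}, $\dzn S$ is dense. Given $f\in\dzn S$ and scalars $c_j$, substitute first $f_j=c_jS^jf$ and then $f_j=c_jS^{j+1}f$ into \eqref{hb}, and apply (M1).

(iii)$\Rightarrow$(i) This is Lemma \ref{ext}.

Finally, let $F$ be a semispectral measure of $S$ and let $f\in\qq_\omega(S)$. Then $\int z^j\bar z^k\is{F(\mathrm{d}z)f}f=\is{S^jf}{S^kf}$ for all $j,k\in\zbb_+$. By Lemma \ref{car} and (M2), these moments determine $\is{F(\cdot)f}f$. Since $\qq_\omega(S)$ is dense, $F$ is unique.
\end{proof}

\begin{cor}\label{pert}
The conclusions of Theorem {\em \ref{pos}} hold for every bounded perturbation of a normal operator or of the creation operator.
\end{cor}
\begin{proof}
The creation operator $A$ is balanced and satisfies $\|Ah\|^2=\|A^*h\|^2+\|h\|^2$. So in both cases the operator satisfies the inequality in Corollary \ref{cases}(i), and has a gauge of the form $2b\sqrt x+b^2$.
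\end{proof}

For instance, the corollary covers the systems $\partial/\partial\bar z+B(z)$ in $L^2(\cbb;\cbb^d)$ with a matrix potential $B$ that is merely bounded and measurable.

Next we turn to the setting of \cite{exo}. Let $\mu$ be a measure on a countable set $X$ with $0<\mu(x)<\infty$ for all $x\in X$, and let $\phi\colon X\to X$. The {\em composition operator} $C_\phi f=f\circ\phi$ acts on its maximal domain in $L^2(\mu)$. Borel probability measures $P(x,\cdot)$ on $\rbb_+$, indexed by $x\in X$, satisfy the {\em consistency condition} if
\begin{align}\label{cc}\tag{CC}
\sum_{y\in\phi^{-1}(\{x\})}\mu(y)P(y,\mathrm{d}t)=\mu(x)\,t\,P(x,\mathrm{d}t),\quad x\in\phi(X).
\end{align}
If $C_\phi$ is densely defined and $\phi(X)=X$, the existence of such a family implies subnormality. Conversely, subnormality implies $\phi(X)=X$ (see \cite[Theorem 3.1.3]{exo} and the paragraph preceding it). Under \eqref{osg}, this criterion becomes a characterization.

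\begin{cor}
Suppose that $C_\phi\in\cls$ for a gauge $\omega$ satisfying \eqref{osg}. Then $C_\phi$ is subnormal if and only if $\phi(X)=X$ and some family of Borel probability measures on $\rbb_+$ satisfies \eqref{cc}.
\end{cor}
\begin{proof}
We have only to construct the family when $C_\phi$ is subnormal and has gauge $\omega$. Given $x\in X$, Theorem \ref{reg} provides $f\in\qq_\omega(C_\phi)$ with $f(x)=1$. Since $\chi_{\{x\}}\Le|f|$, also $\chi_{\{x\}}\in\qq_\omega(C_\phi)$. Let $\mu(x)P(x,\cdot)$ be a measure on $\rbb_+$ with moments $\|C_\phi^n\chi_{\{x\}}\|^2=\mu(\phi^{-n}(\{x\}))$. Both sides of \eqref{cc} have the moments $\mu(\phi^{-n-1}(\{x\}))$, so they coincide by \eqref{shift}, Lemma \ref{car} and (M2).
\end{proof}

\begin{rem}
Without \eqref{osg}, Corollary \ref{cases} still shows that a balanced operator $S$ is subnormal if and only if $S|_{\dzn S}$ is. Thus the characterizations of subnormality that require an invariant domain, such as \cite[Theorem 21]{css}, apply to all balanced operators.
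\end{rem}

\section{{\bf Examples beyond the threshold}}\label{S4}
\subsection{Outline}
In Sections \ref{S42} and \ref{S43} we assume that
\begin{align}\label{conv}
\text{$\omega$ is a positive gauge and }\int_1^\infty\frac{\mathrm{d}t}{\omega(t^2)}<\infty.
\end{align}
Then $t/\omega(t^2)\Le2\int_{t/2}^t\mathrm{d}s/\omega(s^2)\to0$ as $t\to\infty$, so Proposition \ref{basic}(iv) applies. We first construct an indeterminate measure whose weighted shift belongs to $\cls$. Indeterminacy leaves enough room to alter this shift without destroying the relevant positivity, and Proposition \ref{basic}(iv) keeps the altered operators in $\cls$.

\subsection{A measure adapted to the gauge}\label{S42}
Part (ii) of the following lemma is obtained by Krein's classical argument with the logarithmic integral (cf.\ \cite{book}).

\begin{lem}\label{meas}
Assume \eqref{conv}. There are constants $c,\varepsilon>0$ and a nonzero positive measure $\tau$ on $[2,\infty)$, with finite moments $\gamma_n$, such that
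\begin{enumerate}
\item[(i)] the numbers $w_{-1}=0$ and $w_n=\sqrt{\gamma_{n+1}/\gamma_n}$ satisfy
\begin{align*}
0\Le w_n^2-w_{n-1}^2\Le c\,\omega(w_{n-1}^2),\quad n\in\zbb_+,
\end{align*}
\item[(ii)] $\varepsilon\max_{|z|\Le1}|p(z)|^2\Le\int|p(t)|^2t^{-1}\D\tau(t)$ for every $p\in\cbb[t]$.
\end{enumerate}
\end{lem}
\begin{proof}
Set
\begin{align*}
A(t)=\int_0^t\frac{\mathrm{d}s}{\omega(s)},\qquad V(t)=\int_0^t\frac{A(s)}s\D s,\qquad\mathrm{d}\tau(t)=\chi_{[2,\infty)}(t)\,e^{-V(t)}\D t.
\end{align*}
Since $\omega$ grows at most linearly, $A$ increases strictly from $0$ to $\infty$. Hence $V(t)/\log t\to\infty$, and all moments of $\tau$ are finite.

(i) The probability measure $\mathrm{d}\tau_n=\gamma_n^{-1}t^n\D\tau$ has mean $w_n^2$ and variance $w_n^2(w_{n+1}^2-w_n^2)$. This proves the first inequality. As $\omega$ is positive, it is enough to prove the second one for large $n$.

Define $t_n$ by $A(t_n)=n+1$, and take $n$ so large that $t_n\Ge2$. The function $\kappa(t)=t/\omega(t)$ is nondecreasing, while $\kappa(t)/t$ is nonincreasing. Put $\delta=\kappa(t_n)^{-1/2}$ and $\delta_*=\kappa(2)^{-1/2}$, so that $\delta\Le\delta_*$. In the variable $v$ given by $t=t_ne^{\delta v}$, the measure $\tau_n$ has density $Z^{-1}e^{-\varPhi(v)}$ on a half-line containing $\rbb_+$, where $Z$ is a normalizing constant and
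\begin{align*}
\varPhi(v)=V(t_ne^{\delta v})-V(t_n)-(n+1)\delta v.
\end{align*}
We have $\varPhi(0)=\varPhi'(0)=0$ and $\varPhi''(v)=\kappa(t_ne^{\delta v})/\kappa(t_n)$. Consequently,
\begin{align*}
\min\{1,e^{\delta_*v}\}\Le\varPhi''(v)\Le\max\{1,e^{\delta_*v}\},\quad v\in\rbb.
\end{align*}
Integrating twice from $0$, we get $\varPhi_-\Le\varPhi\Le\varPhi_+$ with continuous functions $\varPhi_\pm$ independent of $n$. Here $\varPhi_-(v)=v^2/2$ for $v\Ge0$, and $\varPhi_-$ grows linearly as $v\to-\infty$. Thus
\begin{align*}
0<Z_+:=\int_0^\infty e^{-\varPhi_+}\D v\Le Z\Le Z_-:=\int_\rbb e^{-\varPhi_-}\D v<\infty.
\end{align*}
With $c_1=Z_+/Z_-\in(0,1]$, it follows that $\tau_n([t_n,\infty))\Ge c_1$, and so $w_n^2\Ge c_1t_n$. Next, $|e^{\delta v}-1|\Le\delta|v|\max\{1,e^{\delta_*v}\}$. Hence the variance of $\tau_n$ is at most
\begin{align*}
\int(t-t_n)^2\D\tau_n\Le\frac{\delta^2t_n^2}{Z_+}\int_\rbb v^2\max\{1,e^{2\delta_*v}\}e^{-\varPhi_-(v)}\D v=c_2\,t_n\omega(t_n),
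\end{align*}
where $c_2<\infty$ does not depend on $n$. Using \eqref{hom}, we conclude that
\begin{align*}
w_{n+1}^2-w_n^2\Le\frac{c_2}{c_1}\,\omega(t_n)\Le\frac{c_2}{c_1^2}\,\omega(w_n^2).
\end{align*}

(ii) Two applications of Tonelli's theorem and \eqref{conv} give
\begin{align*}
\int_1^\infty\frac{V(t)}{t^{3/2}}\D t=2V(1)+4A(1)+4\int_1^\infty\frac{\mathrm{d}s}{\sqrt s\,\omega(s)}<\infty.
\end{align*}
Therefore the function $k(x)=|x|e^{-V(2+x^2)}$ satisfies
\begin{align*}
J:=\int_\rbb\frac{|\log k(x)|}{2+x^2}\D x<\infty.
\end{align*}
For $|z|\Le1$, write $z=2+\zeta^2$ with $\operatorname{Im}\zeta>0$. These points $\zeta$ form a compact subset of the upper half-plane. So their Poisson kernels satisfy $P_\zeta(x)\Le c_3/(2+x^2)$ with one constant $c_3$. For the polynomial $q(x)=p(2+x^2)$ we have $\log|q(\zeta)|\Le\int P_\zeta\log|q|\D x$. By Jensen's inequality,
\begin{align*}
|p(z)|^2&\Le\exp\Big(-\int_\rbb P_\zeta\log k\D x\Big)\int_\rbb|q|^2kP_\zeta\D x\\
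&\Le c_3e^{c_3J}\int_\rbb\frac{|q(x)|^2k(x)}{2+x^2}\D x=c_3e^{c_3J}\int\frac{|p(t)|^2}t\D\tau(t).\qedhere
\end{align*}
\end{proof}

\subsection{Three counterexamples}\label{S43}
Fix $\tau$, $\gamma_n$, $w_n$ and $\varepsilon$ as in Lemma \ref{meas}. Let $W$ be the weighted shift $We_n=w_ne_{n+1}$ on its maximal domain in $\ell^2(\zbb_+)$. By Lemma \ref{meas}(i) and Jensen's inequality, $W$ is balanced and $W\in\cls$. For a measure $\sigma$ on $\rbb_+$, denote by $\widehat\sigma$ the rotation invariant measure on $\cbb$ whose image under $z\mapsto|z|^2$ is $\sigma$.

The first example follows the usual way of deriving non-uniqueness from indeterminacy (cf.\ \cite{StSz3}).

\begin{pro}\label{ex1}
The operator $W$ is subnormal and has more than one semispectral measure. It has no nonzero quasi-analytic vector.
\end{pro}
\begin{proof}
Let $\sigma$ be any measure on $\rbb_+$ with moments $\gamma_n$. The map $e_n\mapsto z^n/\sqrt{\gamma_n}$ embeds $\ell^2(\zbb_+)$ isometrically into $L^2(\widehat\sigma)$, where multiplication by $z$ is a normal extension of $W$. The corresponding semispectral measure $F$ satisfies
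\begin{align*}
\is{F(\{|z|=1\})e_0}{e_0}=\sigma(\{1\})/\gamma_0.
\end{align*}
This number is zero for $\sigma=\tau$. By Lemma \ref{meas}(ii) and (M1), $\{\gamma_n-\varepsilon\}_{n=0}^\infty$ is a Stieltjes moment sequence. So there is another choice of $\sigma$ with $\sigma(\{1\})\Ge\varepsilon$.

In particular, $\sum_n\gamma_n^{-1/2n}<\infty$ by (M2). For $f\in\dzn W$ and $j\in\zbb_+$ we have $\|W^nf\|^2\Ge|\is f{e_j}|^2\gamma_{n+j}/\gamma_j$. Since $\gamma_{n+j}\Ge\gamma_n$, the last assertion follows.
\end{proof}

The second example reproduces the phenomenon of \cite[Theorem 5.5.2]{exo}, now with a prescribed gauge and without N-extremal measures. The graph $\gcal_{2,0}$ has the vertex set $X=\{x_0\}\cup\{x_{i,j}\colon i\in\{1,2\},\ j\in\nbb\}$. Composition operators over it are those with the symbol
\begin{align*}
\phi(x_0)=\phi(x_{i,1})=x_0,\qquad\phi(x_{i,j+1})=x_{i,j}.
\end{align*}

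\begin{pro}\label{ex2}
The class $\cls$ contains a non-hyponormal composition operator over $\gcal_{2,0}$ that generates Stieltjes moment sequences. It is balanced and is a rank one perturbation of a subnormal operator.
\end{pro}
\begin{proof}
For $s\in(0,1)$, define $\mu$ by
\begin{align*}
\mu(x_0)=\int\frac{\mathrm{d}\tau(t)}{t-1},\qquad\mu(x_{1,j})=\varepsilon(1-s)s^{j-1},\qquad\mu(x_{2,j})=\gamma_{j-1}.
\end{align*}
In the orthonormal basis $\{\mu(x)^{-1/2}\chi_{\{x\}}\}_{x\in X}$, the operator $C_\phi$ differs from $0\oplus\sqrt s\,T\oplus W$, where $T$ is the isometric unilateral shift, only in three entries of the column indexed by $x_0$. This proves the last assertion. By Proposition \ref{basic}(iv), it also shows that $C_\phi\in\cls$.

For $f\in\dzn{C_\phi}$ we have $\|C_\phi^nf\|^2=\sum_x|f(x)|^2\mu(\phi^{-n}(\{x\}))$. So it suffices to check that $\{\mu(\phi^{-n}(\{x\}))\}_{n=0}^\infty$ is a Stieltjes moment sequence for each $x$. For $x=x_{1,j}$ and $x=x_{2,j}$ its terms are $\mu(x_{1,j})s^n$ and $\gamma_{n+j-1}$, and the claim is clear. For $x=x_0$, summing geometric progressions gives
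\begin{align*}
\mu(x_0)+\sum_{j=1}^n\big(\mu(x_{1,j})+\mu(x_{2,j})\big)=\int\frac{t^n}{t-1}\D\tau(t)+\varepsilon-\varepsilon s^n.
\end{align*}
The associated functional is $\varLambda(q)=\int\frac{q(t)}{t-1}\D\tau(t)+\varepsilon q(1)-\varepsilon q(s)$. Both $\varLambda(|p|^2)$ and $\varLambda(t|p|^2)$ are at least $\int|p|^2t^{-1}\D\tau-\varepsilon|p(s)|^2$, which is nonnegative by Lemma \ref{meas}(ii). By (M1), $C_\phi$ generates Stieltjes moment sequences.

Finally, for $f=\chi_{\{x_{1,1}\}}$ we have
\begin{align*}
\|C_\phi f\|^2=\varepsilon(1-s)s,\qquad\|C_\phi^*f\|^2=\varepsilon^2(1-s)^2/\mu(x_0).
\end{align*}
Neither $\varepsilon$ nor $\mu(x_0)$ depends on $s$. Hence $C_\phi$ is not hyponormal if $s$ is small enough.
\end{proof}

The third example starts from the separation argument that Berg, Christensen and Jensen, and independently Schm\"udgen, used to produce positive definite sequences without representing measures (cf.\ \cite{bcj,sch}). We make the resulting functional differ from an integral in only finitely many moments. This is possible because of a lower bound of the type found in \cite{bci}.

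\begin{pro}\label{ex3}
The class $\cls$ contains an operator that satisfies \eqref{hb} and is not subnormal. It is balanced and is a finite rank perturbation of a multiple of $W$.
\end{pro}
\begin{proof}
For $p=\sum_{j,k}p_{jk}z^j\bar z^k\in\cbb[z,\bar z]$, put $[p]^2=\sum_{j,k}|p_{jk}|^2$. Write $p=\sum_{d\in\zbb}z^{(d)}q_d(|z|^2)$ with $q_d\in\cbb[t]$, where $z^{(d)}=z^d$ for $d\Ge0$ and $z^{(d)}=\bar z^{|d|}$ for $d<0$. Rotation invariance, Lemma \ref{meas}(ii) and Parseval's identity give
\begin{align}\label{low}
\int|p|^2\D\widehat\tau=\sum_d\int t^{|d|}|q_d(t)|^2\D\tau(t)\Ge\varepsilon\sum_d\max_{|z|=1}|q_d(z)|^2\Ge\varepsilon[p]^2.
\end{align}

Identify $\rbb^2$ with $\cbb$ and let $M$ be the polynomial from (M3). By separation, there is a real linear functional on the real polynomials of degree at most $6$ that is nonnegative on squares and negative at $M$. Add to it a small positive multiple of a Gaussian integral. Then extend it complex linearly to $\cbb[z,\bar z]$, letting it vanish on all monomials of degree greater than $6$. The resulting functional $L_0$ is real on real polynomials and satisfies $L_0(M)<0$. Moreover, for some $a>0$, $L_0(|p|^2)\Ge a[p]^2$ whenever $\deg p\Le3$.

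For arbitrary $p$, let $p'$ be the sum of its terms of degree at most $3$, and let $p''$ be the sum of its terms of degrees $4$, $5$ and $6$. With a constant $b$ independent of $p$,
\begin{align*}
L_0(|p|^2)=L_0(|p'|^2)+2\operatorname{Re}L_0(p'\,\overline{p''})\Ge a[p']^2-2b[p'][p'']\Ge-\frac{b^2}a[p'']^2.
\end{align*}
For $r\Ge1$ define
\begin{align*}
I_r(p)=r^{-7}\int p(rz,r\bar z)\D\widehat\tau(z),\qquad L=I_r+L_0.
\end{align*}
By \eqref{low}, $I_r(|p|^2)\Ge\varepsilon r[p'']^2$. On the other hand, $I_r(M)=O(1/r)$. We can therefore fix $r$ so large that
\begin{align}\label{L}
L(M)<0\quad\text{and}\quad L(|p|^2)\Ge\tfrac12I_r(|p|^2),\quad p\in\cbb[z,\bar z].
\end{align}

Identify $e_n$ with $(r^{2n-7}\gamma_n)^{-1/2}z^n$. Then $\cbb[z]$ becomes the space of finitely supported sequences, $\is pq=I_r(p\bar q)$, and multiplication by $z$ becomes $rW$. Let $\mathcal F$ be the span of $e_0,\dots,e_6$. We have $L(p\bar q)=\is{\varGamma p}q$ for $p,q\in\cbb[z]$, where $\varGamma$ is a selfadjoint operator that leaves $\mathcal F$ invariant and equals the identity on $\mathcal F^\perp$. By \eqref{L}, $\varGamma\Ge\frac12I$. Set
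\begin{align*}
S=\varGamma^{1/2}\,rW\,\varGamma^{-1/2}.
\end{align*}
Since $\mathcal F\subseteq\dz W\cap\dz{W^*}$, the operator $S$ is the sum of $rW$ and a bounded operator of finite rank. Clearly $rW\in\cls$. So $S$ is balanced, and $S\in\cls$ by Proposition \ref{basic}(iv).

For $p_0,\dots,p_n\in\cbb[z]$ and $f_j=\varGamma^{1/2}p_j$,
\begin{align*}
\sum_{i,j=0}^n\is{S^if_j}{S^jf_i}=\sum_{i,j=0}^nL\big(z^ip_j\,\overline{z^jp_i}\big)=L\Big(\Big|\sum_{j=0}^n\bar z^jp_j\Big|^2\Big)\Ge0.
\end{align*}
Now $\dzn S=\varGamma^{1/2}\dzn W$, and the truncations of a vector in $\dzn W$ converge to it in the graph norm of every power of $W$. Hence $S$ satisfies \eqref{hb}.

Suppose that $S$ is subnormal, and let $F$ be its semispectral measure. With $f=\varGamma^{1/2}1$ we get
\begin{align*}
L(z^j\bar z^k)=\is{S^jf}{S^kf}=\int z^j\bar z^k\is{F(\mathrm{d}z)f}f,\quad j,k\in\zbb_+.
\end{align*}
This forces $L(M)\Ge0$, contrary to \eqref{L}.
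\end{proof}

\subsection{The exact threshold}
Putting the two halves together, we arrive at the main result.

\begin{thm}\label{main}
Let $\omega$ be a positive gauge. Then the following conditions are equivalent{\em :}
\begin{enumerate}
\item[(i)] $\int_1^\infty\mathrm{d}t/\omega(t^2)=\infty$,
\item[(ii)] every $S\in\cls$ has a core consisting of quasi-analytic vectors,
\item[(iii)] every $S\in\cls$ that generates Stieltjes moment sequences is subnormal,
\item[(iv)] every $S\in\cls$ that satisfies \eqref{hb} is subnormal,
\item[(v)] every subnormal $S\in\cls$ has exactly one semispectral measure,
\item[(vi)] every composition operator over $\gcal_{2,0}$ that belongs to $\cls$ and generates Stieltjes moment sequences is hyponormal.
\end{enumerate}
If {\em (i)} fails, then each of {\em (ii)--(vi)} fails for a balanced operator that differs from a subnormal one by an operator of finite rank.
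\end{thm}
\begin{proof}
Assume (i). Then (ii) follows from Theorem \ref{reg} and Lemma \ref{car}, applied to a multiple of $\omega$. The conditions (iii)--(vi) follow from Theorem \ref{pos}.

If (i) fails, then \eqref{conv} holds. Proposition \ref{ex1} disproves (ii) and (v), Proposition \ref{ex2} disproves (iii) and (vi), and Proposition \ref{ex3} disproves (iv).
\end{proof}

\begin{rem}
For $\alpha\Ge0$ and $a$ sufficiently large, $\omega(x)=\sqrt{a+x}\,(\log(a+x))^\alpha$ is a positive gauge. It satisfies \eqref{osg} exactly when $\alpha\Le1$, which is the borderline mentioned in the Introduction. Note that Theorem \ref{main} characterizes classes of operators. An individual subnormal operator need not have any gauge; a closed symmetric operator, for example, has one only if it is selfadjoint.
\end{rem}

\begin{thebibliography}{99}
\bibitem{a-n} S. Agmon, L. Nirenberg, Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space, {\em Comm. Pure Appl. Math.} {\bf 20} (1967), 207--229.
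\bibitem{bci} C. Berg, Y. Chen, M. E. H. Ismail, Small eigenvalues of large Hankel matrices: the indeterminate case, {\em Math. Scand.} {\bf 91} (2002), 67--81.
\bibitem{bcj} C. Berg, J. P. R. Christensen, C. U. Jensen, A remark on the multidimensional moment problem, {\em Math. Ann.} {\bf 243} (1979), 163--169.
\bibitem{bra} J. Bram, Subnormal operators, {\em Duke Math. J.} {\bf 22} (1955), 75--94.
\bibitem{tree} P. Budzy\'nski, Z. J. Jab{\l}o\'nski, I. B. Jung, J. Stochel, Unbounded subnormal weighted shifts on directed trees, {\em J. Math. Anal. Appl.} {\bf 394} (2012), 819--834.
\bibitem{triv} P. Budzy\'nski, Z. J. Jab{\l}o\'nski, I. B. Jung, J. Stochel, A subnormal weighted shift on a directed tree whose $n$th power has trivial domain, {\em J. Math. Anal. Appl.} {\bf 435} (2016), 302--314.
\bibitem{exo} P. Budzy\'nski, Z. J. Jab{\l}o\'nski, I. B. Jung, J. Stochel, Subnormality of unbounded composition operators over one-circuit directed graphs: exotic examples, {\em Adv. Math.} {\bf 310} (2017), 484--556; arXiv:1601.06261.
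\bibitem{sol} P. Budzy\'nski, Z. J. Jab{\l}o\'nski, I. B. Jung, J. Stochel, Solutions to the `moment property implies subnormality' and injectivity problems for composition operators on one-circuit graphs, arXiv:2609.31173.
\bibitem{css} D. Cicho\'n, J. Stochel, F. H. Szafraniec, Extending positive definiteness, {\em Trans. Amer. Math. Soc.} {\bf 363} (2011), 545--577.
\bibitem{cod} E. A. Coddington, Formally normal operators having no normal extensions, {\em Canad. J. Math.} {\bf 17} (1965), 1030--1040.
\bibitem{emb} M. R. Embry, A generalization of the Halmos--Bram criterion for subnormality, {\em Acta Sci. Math. (Szeged)} {\bf 35} (1973), 61--64.
\bibitem{hal} P. R. Halmos, Normal dilations and extensions of operators, {\em Summa Brasil. Math.} {\bf 2} (1950), 125--134.
\bibitem{hor} L. H\"ormander, $L^2$ estimates and existence theorems for the $\bar\partial$ operator, {\em Acta Math.} {\bf 113} (1965), 89--152.
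\bibitem{jjs} Z. J. Jab{\l}o\'nski, I. B. Jung, J. Stochel, A non-hyponormal operator generating Stieltjes moment sequences, {\em J. Funct. Anal.} {\bf 262} (2012), 3946--3980.
\bibitem{lam} A. Lambert, Subnormality and weighted shifts, {\em J. London Math. Soc.} {\bf 14} (1976), 476--480.
\bibitem{nel} E. Nelson, Analytic vectors, {\em Ann. of Math.} {\bf 70} (1959), 572--615.
\bibitem{sch} K. Schm\"udgen, An example of a positive polynomial which is not a sum of squares of polynomials. A positive, but not strongly positive functional, {\em Math. Nachr.} {\bf 88} (1979), 385--390.
\bibitem{book} K. Schm\"udgen, {\em The moment problem}, Graduate Texts in Mathematics {\bf 277}, Springer, Cham, 2017.
\bibitem{bal} K. Schm\"udgen, Balanced operators and operator domains, arXiv:2102.09044.
\bibitem{StSz1} J. Stochel, F. H. Szafraniec, On normal extensions of unbounded operators. I, {\em J. Operator Theory} {\bf 14} (1985), 31--55.
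\bibitem{StSz2} J. Stochel, F. H. Szafraniec, On normal extensions of unbounded operators. II, {\em Acta Sci. Math. (Szeged)} {\bf 53} (1989), 153--177.
\bibitem{StSz3} J. Stochel, F. H. Szafraniec, On normal extensions of unbounded operators. III. Spectral properties, {\em Publ. RIMS, Kyoto Univ.} {\bf 25} (1989), 105--139.
\bibitem{jbs1} J. B. Stochel, Subnormality and generalized commutation relations, {\em Glasgow Math. J.} {\bf 30} (1988), 259--262.
\bibitem{jbs2} J. B. Stochel, A remark on generalized commutation relation and subnormality, {\em Opuscula Math.} {\bf 26} (2006).
\bibitem{sza} F. H. Szafraniec, Normals, subnormals and an open question, arXiv:0906.5412.
\bibitem{til} H. G. Tillmann, Zur Eindeutigkeit der L\"osungen der quantenmechanischen Vertauschungsrelationen, {\em Acta Sci. Math. (Szeged)} {\bf 24} (1963), 258--270.
\end{thebibliography}
\end{document}
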